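\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Superposition of translates in the p-Laplace Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the functions in $\R^n$ for which every positive combination of translates is $p$-superharmonic. Under a natural condition at infinity they are exactly the dominative $p$-superharmonic functions when $n\le4$ or $p>n-2$. For all other $n$ and $p\ne2$ there are further ones. No smoothness is assumed, and $1<p\le\infty$.
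\end{abstract}

\section{Introduction}

Let $n\ge2$ and put $\gamma:=\frac{p-n}{p-1}$, with $\gamma:=1$ for $p=\infty$. The $p$-Laplace Equation
\[\Delta_pu:=\di(|\nabla u|^{p-2}\nabla u)=0\]
has the fundamental solution $w=w_{n,p}$ given by
\[w(x):=-|x|^\gamma/\gamma\quad(p\ne n),\qquad w(x):=-\ln|x|\quad(p=n).\]
Crandall and Zhang \cite{CZ} found that, for $K=w$ and $p\ge2$, all the sums
\begin{equation}\label{sum}
\sum_{i=1}^Nc_iK(x-y_i),\qquad c_i>0,\quad y_i\in\R^n,
\end{equation}
are $p$-superharmonic. Extensions were given in \cite{LM}, \cite{Tys} and \cite{Bru17}. Our subject is the converse question: \emph{which kernels $K$ have this property?}

\begin{definition}
A family $\cF$ of functions, each defined in an open subset of $\R^n$, is \textbf{superposable} if every finite sum $\sum c_iu_i(x-y_i)$ with $u_i\in\cF$, $c_i>0$, $y_i\in\R^n$ is $p$-superharmonic where it is defined. A function $K$ is superposable if $\{K\}$ is.
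\end{definition}

For a unit vector $e$ and a symmetric matrix $X$ we write
\[L_eX:=\tr(A_eX),\qquad A_e:=\begin{cases}I+(p-2)ee^T,&1<p<\infty,\\ ee^T,&p=\infty,\end{cases}\]
and $L_eu:=L_e\Hs u$, where $\Hs u$ is the Hessian matrix. The normalized $p$-Laplacian is $L_eu$ with $e=\nabla u/|\nabla u|$. Brustad \cite{Bru20} explained the theorem of Crandall and Zhang by means of the \emph{dominative} operator
\[\D_pu:=\max_{|e|=1}L_eu .\]
For brevity, we call $u$ \emph{dominative} if $\D_pu\le0$ in the viscosity sense. The main theorem of \cite{Bru20} concerns $C^2$ functions and $p\ge2$. It says that sums of dominative functions are $p$-superharmonic, and that $u$ has to be dominative if it stays $p$-superharmonic upon adding any linear function, or any fundamental solution, or any isometric copy of itself. In \cite{Bru18} the operator is also defined for $p<2$, and the sufficiency is extended to viscosity supersolutions. See \cite{LMZ} for general subadditive operators.

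The necessity in \cite{Bru20} is obtained from reflections, or from auxiliary summands whose gradients can be prescribed. Neither is available in \eqref{sum}. Whether translations alone force $K$ to be dominative turns out to depend on the dimension.

Throughout, functions are lower semicontinuous, take values in $(-\infty,\infty]$ and are finite on a dense set. We write $a_+:=\max\{a,0\}$.

\begin{theorem}\label{T1}
Let $1<p\le\infty$, $p\neq2$.
\begin{enumerate}[(i)]
\item Suppose that $n<4+|p-2|$, that is, $n\le4$ or $p>n-2$. Let $K$ be a function in $\R^n$ such that
\begin{equation}\label{growth}
K(x)\ge-C_\eps(1+|x|)^{\gamma_++\eps}\qquad\text{for every }\eps>0 .
\end{equation}
If $p=\infty$, assume also that $K\to-\infty$ at infinity. Then $K$ is superposable if and only if it is dominative.
\item Suppose that $n\ge4+|p-2|$. Then there is a positive $K\in C^\infty(\R^n)$, tending to $0$ at infinity, which is superposable but not dominative.
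\end{enumerate}
\end{theorem}

Condition \eqref{growth} is met by $w$ and by every function that is bounded below. Some such condition is needed, since in every dimension there are counterexamples of linear growth (Section \ref{sec:further}). We do not claim that the exponent in \eqref{growth} is optimal.

Theorem \ref{T1} rests on an exact description of all superposable families. It needs no hypothesis on growth or dimension.

\begin{theorem}\label{T2}
Let $1<p\le\infty$ and let $\cF$ be a nonempty family. Let $\Gamma$ be the convex cone generated by the gradients, at the points of contact, of the $C^2$ functions touching members of $\cF$ from below. The following are equivalent.
\begin{enumerate}[(a)]
\item $\cF$ is superposable.
\item The sums with at most $n+1$ terms are $p$-superharmonic.
\item For each unit vector $e$ in the relative interior $\ri\Gamma$ there is a vector $b(e)\perp e$ such that every $u\in\cF$ satisfies, in the viscosity sense,
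\begin{equation}\label{drift}
L_eu\le b(e)\cdot\nabla u .
\end{equation}
\end{enumerate}
\end{theorem}

The \emph{drift} $b(e)$ disappears from \eqref{drift} when $e$ is the direction of the gradient, so the $p$-Laplacian does not see it. Thus every tangent vector field $b$ on the unit sphere yields a superposition principle, and the dominative one corresponds to $b\equiv0$.

If $K$ has the size of the fundamental solution at infinity, then two terms suffice, in all dimensions.

\begin{theorem}\label{T3}
Let $1<p<\infty$ and let $K$ be a function in $\R^n$ with
\begin{equation}\label{size}
\Big|\min_{|x|=r}K\Big|=O(r^{\gamma+\eps})\quad\text{as $r\to\infty$, for every }\eps>0 .
\end{equation}
If $K+cK(\cdot-y)$ is $p$-superharmonic for all $c>0$ and $y\in\R^n$, then $K$ is dominative. If moreover $p<2$, then $K$ is constant.
\end{theorem}

For $p>2$ and $n\ge3$ the exponent $\gamma$ in \eqref{size} cannot be increased (Section \ref{sec:further}). Finally, we remove the restrictions $u\in C^2$ and $p\ge2$ from the characterization in \cite[Theorem 1]{Bru20}, make its rigidity statement global, and supply the case $p=\infty$.

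\begin{theorem}\label{T4}
Let $1<p\le\infty$, and put $\tilde w:=w$ if $p\ge2$ and $\tilde w:=-w$ if $p<2$. For a function $u$ in an open set $\Omega$ the following are equivalent.
\begin{enumerate}[(a)]
\item $u+l$ is $p$-superharmonic for every linear function $l$.
\item $u+c\tilde w(\cdot-y)$ is $p$-superharmonic in $\Omega\setminus\{y\}$ for all $c>0$, $y\in\R^n$.
\item $u+u\circ T$ is $p$-superharmonic in $\Omega\cap T^{-1}(\Omega)$ for every isometry $T$.
\item $u$ is dominative.
\end{enumerate}
If $\Omega$ is connected and $p\ne2$, the $p$-harmonic functions with these properties are exactly the following.
\begin{itemize}
\item For $p<\infty$: the affine functions, and the functions
\[C_1w_{k,p}\big(Q^T(x-x_0)\big)+C_2,\qquad 2\le k\le n,\quad Q^TQ=I_k,\quad (p-2)C_1>0,\]
whose axis $\{Q^T(x-x_0)=0\}$ misses $\Omega$.
\item For $p=\infty$: the locally concave $C^1$ functions with $|\nabla u|$ constant.
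\end{itemize}
\end{theorem}

\section{Jets}

\subsection{Notation and known facts}

Let $J(u)$ be the set of all pairs $(\nabla\phi(x),\Hs\phi(x))$, where $x$ is any point of the domain and $\phi\in C^2$ touches $u$ from below at $x$. We call these pairs the \emph{jets} of $u$. A jet remains a jet if its matrix is decreased. Describing an equation by a set of jets is the point of view of Harvey and Lawson, see \cite{CHLP}. The set
\[\cS:=\{(q,X)\;:\;q=0\ \text{ or }\ L_{q/|q|}X\le0\}\]
is a closed cone, and $u$ is $p$-superharmonic if and only if $J(u)\subseteq\cS$. For $p<\infty$ this is the theorem of \cite{JLM}, and for $p=\infty$ it is the definition. Likewise, $u$ is dominative when $L_eX\le0$ for all jets $(q,X)$ and all unit vectors $e$. For $p=\infty$ this means that $u$ is locally concave \cite{LMS}.

We use freely that $p$-superharmonic functions are finite almost everywhere, obey the comparison principle and the strong minimum principle, and are continuous if $p=\infty$. See \cite{HKM} and \cite{Lin}.

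\subsection{Three lemmas}

The first lemma is a standard consequence of the Theorem on Sums. Compare \cite{LMZ}.

\begin{lemma}\label{L1}
Every element of $J(u_1)+\dots+J(u_N)$ is a jet of $\sum u_i(\cdot-y_i)$ for suitable $y_i$. Conversely, every jet of $\sum u_i(\cdot-y_i)$ lies in the closure of $J(u_1)+\dots+J(u_N)$.
\end{lemma}

\begin{proof}
For the first claim, move the points of contact to the origin and add the test functions.

For the second we may take $y_i=0$. Let $\phi$ touch $\sum u_i$ from below at $x_0$. After subtracting $|x-x_0|^4$ the contact is strict. Put
\[\Phi(x_1,\dots,x_N):=\phi(x_1)-j\sum|x_i-x_1|^2 .\]
For large $j$, the function $\sum u_i(x_i)-\Phi$ has a local minimum at a point that tends to $(x_0,\dots,x_0)$ as $j\to\infty$. At this point \cite[Theorem 3.2]{CIL} provides, for each $\eps>0$, matrices $X_i$ with
\[(\nabla_{x_i}\Phi,X_i)\in\overline{J(u_i)},\qquad\diag(X_1,\dots,X_N)\ge\Hs\Phi-\eps I .\]
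(Infinite values are removed by truncation.) We have $\sum\nabla_{x_i}\Phi=\nabla\phi(x_1)$, and testing on vectors $(\xi,\dots,\xi)$ gives $\sum X_i\ge\Hs\phi(x_1)-N\eps I$. Decrease $X_1$ to obtain equality, and let $\eps\to0$ and $j\to\infty$.
\end{proof}

In particular, we recover from Lemma \ref{L1} the known fact that \emph{the dominative functions form a superposable family.}

\begin{lemma}\label{L2}
Suppose that $(a,0)$ lies in the closure of $\bigcup_{c>0}cJ(v)$ for every unit vector $a$. If $u+cv(\cdot-y)$ is $p$-superharmonic for all $c>0$ and all $y$, then $u$ is dominative.
\end{lemma}

\begin{proof}
Let $(q,X)\in J(u)$. By Lemma \ref{L1} and since $\cS$ is closed, $(q+a,X)\in\cS$ for all $a\in\R^n$. Take $a=e-q$.
\end{proof}

\begin{lemma}\label{L3}
If $L_eX\le0$ for all $e$ and all $(q,X)\in J(u)$ with $q\ne0$, then $u$ is dominative.
\end{lemma}

\begin{proof}
Suppose that $(0,X)$ is a jet at the origin and that $L_eX>0$. Replacing $X$ by $X-\eps I$, we may assume that $X$ is invertible and that $u-\frac12x^TXx$ has a strict minimum at $0$ in a closed ball. For small $y$, the minimum of $u(x)-\frac12(x-y)^TX(x-y)$ over this ball is attained at an interior point $x_y$. Since $(X(x_y-y),X)$ is a jet, $x_y=y$. Thus $u$ is finite near $0$ and
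\[u(x)-u(y)\ge\tfrac12(x-y)^TX(x-y)\]
for small $x,y$. Interchanging $x$ and $y$ and adding gives $X\le0$, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{T2}}

Let $\cC$ be the convex cone of finite positive combinations of jets of members of $\cF$. Then $\Gamma=\{q:(q,X)\in\cC\text{ for some }X\}$. By Lemma \ref{L1},
\begin{equation}\label{cone}
\cF\text{ is superposable}\qquad\iff\qquad\cC\subseteq\cS .
\end{equation}
Here we use that $\cC\subseteq\cS$ makes each member $p$-superharmonic, so that the sums are finite almost everywhere.

\medskip\noindent\underline{(a) $\Leftrightarrow$ (b):}
Assume (b). Let $(q,X)\in\cC$ with $q\neq0$ and put $e:=q/|q|$. By Carath\'eodory's theorem for cones in $\R^{n+1}$, some positive combination $(q',X')$ of at most $n+1$ jets satisfies $(q',L_eX')=(q,L_eX)$. It lies in $\cS$ by (b) and Lemma \ref{L1}, so $L_eX\le0$. The converse is trivial.

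\medskip\noindent\underline{(c) $\Rightarrow$ (a):}
By linearity, $L_eX\le b(e)\cdot q$ for all $(q,X)\in\cC$. If $0\ne q\in\ri\Gamma$, the choice $e=q/|q|$ shows that $(q,X)\in\cS$. The elements of $\cC$ with $q\in\ri\Gamma$ are dense in $\cC$, because a small multiple of one of them may be added to any other. Hence $\cC\subseteq\cS$.

\medskip\noindent\underline{(a) $\Rightarrow$ (c):}
Fix a unit vector $e\in\ri\Gamma$ and let $P:=I-ee^T$. The cone $V:=P\Gamma$ has $0$ in its relative interior, so it is a linear subspace of $e^\perp$. Define
\[h(\xi):=\sup\{L_eX\;:\;(q,X)\in\cC,\ Pq=\xi\}\in(-\infty,\infty],\qquad\xi\in V .\]
This function is superadditive and positively homogeneous.

Choose $(e,X_0)\in\cC$. If $(te,X)\in\cC$, then $((t+\eps)e,X+\eps X_0)\in\cS$ by \eqref{cone}, and $t+\eps\ne0$ for small $\eps>0$. So $L_eX\le0$. It follows that $h(\xi)+h(-\xi)\le h(0)\le0$. Therefore $h$ is a finite concave function on $V$ and has a supergradient $b(e)\in V$ at the origin. For $(q,X)\in\cC$ we get
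\[L_eX\le h(Pq)\le b(e)\cdot Pq=b(e)\cdot q .\]
This proves Theorem \ref{T2}.

\section{The proof of Theorem \ref{T3}}

We show that $K$ resembles $w$ along a sequence of large scales. Taking $y=0$, we see that $K$ is $p$-superharmonic. Assume that it is not constant, write $w(x)=W(|x|)$, and put
\[m(r):=\min_{|x|\le r}K=\min_{|x|=r}K,\qquad c(r):=\frac{m(r)-m(2r)}{W(r)-W(2r)} .\]
By the strong minimum principle, $c(r)>0$ for large $r$. The denominator is a multiple of $r^\gamma$, so \eqref{size} gives $c(r)=O(r^\eps)$ for every $\eps>0$. Hence there are $R_j\to\infty$ with
\[\liminf_{j\to\infty}c(R_j/2)/c(R_j)\ge1,\]
for otherwise $c(2^j)$ would grow geometrically. By comparison,
\[K\ge m(R)+\begin{cases}c(R/2)\,(w-W(R)),&R/2\le|x|\le R,\\ c(R)\,(w-W(R)),&R\le|x|\le2R .\end{cases}\]
The functions
\[K_j(x):=W(1)+\frac{K(R_jx)-m(R_j)}{c(R_j)R_j^\gamma}\]
therefore satisfy $K_j\ge w-o(1)$ in the annulus $\frac12<|x|<2$, and $K_j=w$ at some point of the unit sphere. Their lower relaxed limit
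\[V(x):=\liminf_{j\to\infty,\ x'\to x}K_j(x')\in(-\infty,\infty]\]
satisfies $V\ge w$, with equality somewhere on the unit sphere. Each jet of $V$ is a limit of jets of the $K_j$ along a subsequence \cite[Section 6]{CIL}. In particular $J(V)\subseteq\cS$.

Hopf's argument now gives $V\equiv w$. If not, there is a closed ball $\overline{B(x_1,\rho)}$ in the annulus on which $V>w$, except for equality at one boundary point $x_2$. Let $h:=\exp(-\lambda|x-x_1|^2)-\exp(-\lambda\rho^2)$, and let $B$ be a ball about $x_2$, of radius at most $\rho/2$, with closure in the annulus. As $\nabla w\ne0$, the linearization of $\Delta_p$ at $w$ is uniformly elliptic in $B$. So $\Delta_p(w+\eps h)>0$ in $B$ if first $\lambda$ is taken large and then $\eps$ small. For small $\eps$ the function $V-w-\eps h$ is positive on $\partial B$, and it vanishes at $x_2$. It has an interior minimum, contrary to $J(V)\subseteq\cS$.

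Thus, for each unit vector $x$, there are jets $(q_j,X_j)$ of $K$ and numbers $\lambda_j>0$ such that, along a subsequence,
\begin{equation}\label{limit}
\lambda_j(q_j,R_jX_j)\to(\nabla w(x),\Hs w(x)).
\end{equation}
Hence $\lambda_j(q_j,X_j)\to(-x,0)$, and Lemma \ref{L2} with $u=v=K$ shows that $K$ is dominative. Then \eqref{limit} yields $\D_pw(x)\le0$. For $p<2$ this is false, since $L_ew(x)>L_xw(x)=0$ when $e\perp x$. In that case $K$ must have been constant, and the proof is complete.

\section{The proof of Theorem \ref{T1} (i)}

Dominative functions are superposable, and for $n\le p<\infty$ the converse is contained in Theorem \ref{T3}. It remains to treat $p<n$ and $p=\infty$. The idea is that a drift carries a lower bound for $K$ over a distance $R$ while spreading it by only $\sqrt R$.

\subsection{Transport along a drift}

\begin{lemma}\label{L4}
Let $K\ge-C(1+|x|^2)$ in $\R^n$. Let $A_i\ge0$ be matrices and $b_i$ vectors, $1\le i\le d$, such that $\tr(A_iX)\le b_i\cdot q$ for all $(q,X)\in J(K)$. Then, for $t_i\ge0$,
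\[K\Big(x+\sum t_ib_i\Big)\ge\Ex K(x+Z),\]
where $Z$ is a centred Gaussian vector with covariance $2\sum t_iA_i$.
\end{lemma}

\begin{proof}
By iteration it is enough to consider one pair $(A,b)$. The function $K$ is an increasing limit of functions $f=g-C(1+|x|^2)$ with $g\in C_0^\infty$. For such an $f$, and $Z_t$ with covariance $2tA$, the function $v(x,t):=\Ex f(x-tb+Z_t)$ is smooth, is bounded above and solves
\[v_t=Mv:=\tr(A\Hs v)-b\cdot\nabla v .\]
For large $\lambda$, the function $P:=\exp(\lambda t)(1+|x|^2)^2$ satisfies $P_t>MP$. If $K-(v-\eps P)$ were negative somewhere in $\R^n\times[0,T]$, it would attain its minimum at a point with $t>0$. There
\[0\le(v-\eps P)_t<M(v-\eps P)\le0,\]
which is absurd. Let $\eps\to0$ and $f\uparrow K$.
\end{proof}

From now on, $K$ is superposable and satisfies \eqref{growth}. We take $\cC$, $\Gamma$ and $b$ from Theorem \ref{T2} and its proof, and put
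\[\Gamma^*:=\{\nu\;:\;\nu\cdot q\ge0\text{ for all }q\in\Gamma\}.\]
Lemma \ref{L4} applies to the pairs $(A_e,b(e))$, and to the pairs $(0,\nu)$ with $\nu\in\Gamma^*$. In particular, $K$ is nondecreasing in the directions of $\Gamma^*$.

\subsection{The case $p<n$}

Let $E$ be the linear span of $\Gamma^*$ and all the vectors $b(e)$.

\begin{lemma}\label{L5}
We have $L_eK\le0$ in the viscosity sense for every unit vector $e\perp E$. If $\dim E\le1$, then $K$ is dominative.
\end{lemma}

\begin{proof}
The cone $\overline\Gamma=\Gamma^{**}$ is invariant under translations by $E^\perp$, and hence so is $\ri\Gamma$. Let $(q,X)\in\cC$ with $q\in\ri\Gamma$. For small $s>0$ the unit vector $e_s$ in the direction of $e+sq$ belongs to $\ri\Gamma$. Now $b(e_s)$ is perpendicular to both $e_s$ and $e$, and therefore to $q$. So $L_{e_s}X\le0$, and $L_eX\le0$ in the limit. Such pairs $(q,X)$ are dense in $\cC$, which proves the first claim.

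Suppose that $E\subseteq\R\nu$ with $|\nu|=1$. If $\Gamma^*$ is $\{0\}$ or a ray, then for each unit vector $e$ with $e\cdot\nu\ne0$, one of $\pm e$ lies in $\ri\Gamma$. Its drift lies in $\R\nu\cap e^\perp=\{0\}$. Thus $L_eK\le0$ for a dense set of $e$, and so for all $e$.

If $\Gamma^*=\R\nu$, then $K$ is constant in the direction $\nu$. Let $(q,X)$ be a jet, so that $q\perp\nu$ and $\nu^TX\nu\le0$. The quadratic test function with jet $(q,X-\eps I)$ may be maximized along each line parallel to $\nu$. The result is again a test function, with Hessian $X'\ge X-\eps I$ and $X'\nu=0$. Summing the first claim over an orthonormal basis of $\nu^\perp$ gives $(n+p-3)\tr X'\le0$. For $e=e'\cos\theta+\nu\sin\theta$ with a unit vector $e'\perp\nu$, we obtain
\[L_eX'=\cos^2\theta\,L_{e'}X'+\sin^2\theta\,\tr X'\le0 .\]
Let $\eps\to0$.
\end{proof}

Assume, for a contradiction, that $K$ is not dominative. Then
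\[k:=\dim E^\perp\le n-2<2+|p-2|,\]
so that
\begin{equation}\label{k}
k<p,\qquad\text{or else}\qquad k=2>p .
\end{equation}
This is the only place where the restriction on $n$ enters.

Choose a basis of $E$ among the drifts and the elements of $\Gamma^*$, and let $D$ be the closed cone it generates. Fix a unit vector $y_0\in E$ and $0<\rho<\frac12$ with
\begin{equation}\label{y0}
\{y\in E:|y-y_0|\le2\rho\}\subseteq D .
\end{equation}
As before, $m(r):=\min_{|x|\le r}K$.

\begin{lemma}\label{L6}
There are $C,\beta>0$ with the following property. If $K\ge a$ on $D\cap\overline{B(0,R)}$, then
\[a-m(r)\le C(r/R)^\beta\,(a-m(R))_+\qquad\text{for }0<r\le R.\]
\end{lemma}

\begin{proof}
By iteration, it suffices to find $\theta\in(0,1)$ such that
\[(a-m(r))_+\le(1-\theta)(a-m(4r))_+\qquad\text{when }4r\le R.\]
We may assume $a>m(4r)$. The function
\[V(x):=\frac{K(rx)-m(4r)}{a-m(4r)}\]
is $p$-superharmonic and satisfies $L_eV\le0$ for $e\perp E$. In $\overline{B(0,4)}$ it is nonnegative, and at least $1$ on $D$. We need $V\ge\theta$ in $\overline{B(0,1)}$.

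We claim that $V\ge\frac12$ in a ball $B$ about $y_0$ of fixed radius. This is clear if $k=0$. Otherwise write $x=y+z\in E\oplus E^\perp$, and consider
\[\psi:=1-|y-y_0|^2/\rho^2-(|z|/h)^\mu\]
in the cylinder $|y-y_0|\le\rho$, $|z|\le h$. For $e\perp E$ and $z\ne0$,
\[L_e\psi=-\frac{2(n-k)}{\rho^2}+\frac{\mu|z|^{\mu-2}}{h^\mu}\Big[(2-\mu)\Big(1+(p-2)\frac{(e\cdot z)^2}{|z|^2}\Big)-(k+p-2)\Big].\]
In the first case of \eqref{k} take $e=z/|z|$, and in the second take $e\perp z$. At $\mu=0$ the bracket equals $p-k$ or $2-p$, respectively, so it is positive for a small $\mu>0$. If $h$ is then chosen small, $L_e\psi>0$. Hence $V-\psi$ has no interior minimum with $z\neq0$. Since $V\ge\psi$ on $\{z=0\}$ and on the boundary of the cylinder, $V\ge\psi$ throughout. This gives the claim.

Comparison with a radial $p$-harmonic function in $B(y_0,3)\setminus B$ now produces $\theta$.
\end{proof}

Let $s$ be large and $R:=s^{3/2}$. For $x\in D$ with $|x|\le R$, Lemma \ref{L4} gives $K(x)\ge\Ex K(Z)$, where $Z$ has covariance $O(s^{3/2})$. The event $|Z|>s$ has probability $O(\exp(-c\sqrt s))$. In view of \eqref{growth}, we may use Lemma \ref{L6} with $a=m(s)-1/s$. Take $r=s^{5/4}$. Since $\gamma_+=0$,
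\[m(s)-m(s^{5/4})\le s^{-1}+Cs^{-\beta/4}\big(m(s)-m(s^{3/2})\big)\le s^{-1}+Cs^{-\beta/8}.\]
Summing along a sequence $s_{j+1}=s_j^{5/4}$ shows that $K$ is bounded below.

Add a constant so that $\inf K=0$. As $K$ is not constant, $m>0$. Now $a=(1-1/s)m(s)$ is admissible in Lemma \ref{L6}, and
\[m(s^{5/4})\ge(1-s^{-1})(1-Cs^{-\beta/4})\,m(s).\]
If $s_0$ is large, the product of these factors along $(s_j)$ is positive. Hence $\inf K>0$, a contradiction.

\subsection{The case $p=\infty$}

Here $K$ is continuous and tends to $-\infty$. It is bounded above and monotone in no direction, so $\Gamma^*=\{0\}$ and $b(e)$ is defined for all $e$. The subspaces
\[E_0:=\R^n,\qquad E_{j+1}:=\operatorname{span}\{b(e):e\in E_j,\ |e|=1\}\]
decrease. If $E_1=\{0\}$, then $K$ is dominative. Otherwise one of two cases occurs, and we exclude both.

\emph{Case 1: $E_{j+1}=E_j\ne\{0\}$ for some $j$.} Then $E:=E_j$ has a basis of drifts $b(e)$ with $e\in E$. Let $D$ be the cone it generates, choose $y_0$ and $\rho$ as in \eqref{y0}, and let $M(s)$ be the minimum of $K$ on $B_s:=\{y\in E:|y-sy_0|\le\rho s\}$. For large $s$ and $x\in B_{s^{3/2}}$ we have $x-sy_0\in D$. By Lemma \ref{L4}, $K(x)\ge\Ex K(sy_0+Z)$, where $Z$ has covariance $O(s^{3/2})$. Moreover $Z$ takes its values in $E$, because $A_e=ee^T$. Therefore $M(s^{3/2})\ge M(s)-1/s$. So $M$ stays bounded along a sequence tending to infinity, contrary to $K\to-\infty$.

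\emph{Case 2: $E_j\ne\{0\}=E_{j+1}$ for some $j\ge1$.} Pick a nonzero drift $\nu=b(e)\in E_j$ and put $f(t):=K(t\nu)$. Since $b(\nu/|\nu|)=0$, Lemma \ref{L4} shows that $f$ dominates all its centred Gaussian averages. No strictly convex parabola can then touch $f$ from below, so $f$ is concave. As $f\to-\infty$, it decreases at least linearly. But Lemma \ref{L4} for the pair $(A_e,\nu)$, together with \eqref{growth}, gives $f(t)\ge-Ct^{3/4}$ for $t\ge1$.

This completes the proof of Theorem \ref{T1} (i).

\section{Counterexamples}

\subsection{Caps}\label{sec:cap}

Let $p\ne2$ and $0<\kappa\le\frac12$. We write $e_i$ for the components of $e$, and $\mathbf e_i$ for the standard basis vectors. There is a matrix $X_\kappa$ such that
\[L_eX_\kappa=e_2^2-1+\kappa\qquad\text{for all unit vectors }e .\]
Indeed, add a suitable multiple of $I$ to $\mathbf e_2\mathbf e_2^T/(p-2)$, or to $\mathbf e_2\mathbf e_2^T$ if $p=\infty$. Thus $L_eX_\kappa>0$ exactly when $e$ belongs to
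\[U_\kappa:=\{e\;:\;|e|=1,\ e_2^2>1-\kappa\}.\]

Let $O$ be an open ellipsoid centred at $0$, let $K_0$ be continuous in $\R^n\setminus O$, and let $B\supset\overline O$ be a ball with $\max_{\partial B}K_0<h<\min_{\partial O}K_0$. Given a polynomial $\psi$ with $\Hs\psi=X_\kappa$, set
\[K:=\begin{cases}h+\sigma\psi&\text{in }O,\\ \min\{h+\sigma\psi,K_0\}&\text{in }B\setminus O,\\ K_0&\text{outside }B .\end{cases}\]
We say that $K_0$ is \emph{capped} by $\psi$. For small $\sigma>0$ the function $K$ is continuous and not dominative, and each of its jets is a jet of $K_0$ or of $\sigma\psi|_B$.

\subsection{The proof of Theorem \ref{T1} (ii)}

Let $n\ge4+|p-2|$, so that $n\ge5$. Write $x=(x_1,x_2,z)$ and $e=(e_1,e_2,e_z)$ with $z,e_z\in\R^{n-2}$. For $0\le\eps\le1$ put
\[S:=\diag(\eps,1,\dots,1),\qquad L^\eps_eF:=\tr(SA_eS\,\Hs F),\]
so that $L_e[F\circ S]=(L_e^\eps F)\circ S$. The next construction covers the borderline case $p=n-2$ as well, at the price of a logarithmic rate of decay.

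\begin{proposition}\label{P1}
There are $\eps,\delta,R_0>0$ and a smooth function $F>0$ on $\{|x|\ge R_0\}$, tending to $0$ at infinity, such that $L_e^\eps F\le0$ for all $e$, and
\[L^\eps_eF\le\tfrac14(F_{x_1}+\beta F_{x_2})\qquad\text{if }|e_z|^2\le\tfrac12\text{ and }|\beta|\le\delta .\]
\end{proposition}

\begin{proof}
A diagonal block $\bar A=I_d+(p-2)\bar e\bar e^T$ of $A_e$, with $d\ge2$, has largest eigenvalue $\lambda\in[1,p]$, and
\begin{equation}\label{block}
\tr\bar A-2\lambda=d-2-|p-2||\bar e|^2 .
\end{equation}
For the $(x_2,z)$-block this number is at least $1$. For the $z$-block we denote it by $g$. Then $g\ge1-|e_z|^2\ge0$.

We use the variables
\[R:=|x|,\quad\ell:=\ln R,\quad\tau:=x_1/R,\quad r:=\sqrt{|z|^2+R},\quad s:=r/R,\]
and $R$ is always large. Since $R^{-1/2}\le s\le\sqrt2$,
\[\Psi:=2-\ln s-\sqrt s\qquad\text{satisfies}\qquad0<\Psi\le2+\ell/2 .\]
Fix a smooth nondecreasing function $\zeta(\tau)$ that equals $0$ for $\tau\le\frac14$ and $1$ for $\tau\ge\frac12$, and let $\chi:=\zeta^6$. Our function is
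\[F:=2\ell^{-1/2}+\ell^{-3/2}\Theta(\tau)+10H,\qquad H:=\ell^{-3/2}\chi\Psi,\]
where the smooth function $\Theta\ge0$ is chosen in Step 2. Clearly $0<F\le C\ell^{-1/2}$. We abbreviate $L:=L^\eps_e$. All estimates are uniform in $e$.

\medskip\noindent\emph{Step 1: the term $H$.} In this step the constants depend only on $n$, $p$ and $\zeta$. Let $\bar A$ be the $z$-block. As $R$ is convex and $|\nabla R|=1$,
\[Lr^2\ge2\tr\bar A,\qquad \nabla r^2\cdot SA_eS\,\nabla r^2\le4\lambda r^2+Cr,\qquad|\nabla r|\le C .\]
The chain rule and \eqref{block} give
\[L\ln r\ge\frac g{r^2}-\frac C{r^3},\qquad L\sqrt r\ge\frac{2g+\lambda-C/r}{4r^{3/2}}\ge\frac1{8r^{3/2}} .\]
Because $R^2r^{-3}\le s^{-1}$, it follows that
\[R^2L\Psi\le-gs^{-2}-\tfrac18s^{-3/2}+Cs^{-1},\qquad\Psi+R|\nabla\Psi|\le Cs^{-1}.\]
The factor $\varphi:=\ell^{-3/2}\chi$ satisfies $R|\nabla\varphi|+R^2|\Hs\varphi|\le C\ell^{-3/2}\zeta^4$. Hence, with $v:=\zeta^4/s$,
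\begin{equation}\label{H}
\ell^{3/2}R^2LH\le-g\chi s^{-2}-\tfrac18v^{3/2}+Cv\le-g\chi s^{-2}+C_1\mathbf 1_{\{\tau\ge1/4\}} .
\end{equation}

\medskip\noindent\emph{Step 2: the choice of $\Theta$ and $\eps$.} The operator $L^0_e$ differentiates only in $(x_2,z)$. With $\mu:=1/(2p)$, formula \eqref{block} for this block yields
\[R^2L_e^0\ln R\ge1,\qquad R^2L_e^0\tau^\mu\le-\mu(1-\mu p)\tau^\mu=-\tfrac\mu2\tau^\mu\quad(\tau>0).\]
Take a smooth $\omega\colon\R\to[0,\infty)$ with $\omega=0$ on $(-\infty,-1]$, $\omega'>0$ on $(-1,\infty)$, and $\omega(t)=t^\mu$ for $t\ge1$. Put
\[\Theta(\tau):=\Lambda\tau_0^\mu\,\omega(\tau/\tau_0),\]
so that $\Theta=\Lambda\tau^\mu$ for $\tau\ge\tau_0$. The derivatives of $\tau$ of order $j=1,2$ with respect to $(x_2,z)$ are $O(|\tau|R^{-j})$. Thus $R^2|L^0_e\Theta|\le C\Lambda\tau_0^\mu$ where $\tau\le\tau_0$.

Choose $\Lambda$ so large that $\Lambda\mu\ge1$ and $\frac\mu2\Lambda4^{-\mu}\ge10C_1$. Next choose $\tau_0\in(0,\frac14)$ so small that $C\Lambda\tau_0^\mu\le\frac14$ and $\Theta'\ge1$ on $[0,1]$. Then $G:=\Theta(\tau)-\ln R$ satisfies
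\[R^2L^0_eG\le-\tfrac34-10C_1\mathbf 1_{\{\tau\ge1/4\}} .\]
Since $R^2\Hs G$ is bounded, we can fix $\eps>0$ so that the same holds for $L=L_e^\eps$ with $-\frac12$ in place of $-\frac34$. Now
\[\Hs\big[2\ell^{-1/2}+\ell^{-3/2}\Theta\big]=\ell^{-3/2}\big(\Hs G+O(R^{-2}\ell^{-1})\big).\]
Adding \eqref{H}, we find for large $R$ that
\begin{equation}\label{LF}
LF\le-10\,g\chi\,\ell^{-3/2}r^{-2}\le0 .
\end{equation}

\medskip\noindent\emph{Step 3: the first derivatives.} Let $\partial:=\partial_{x_1}+\beta\partial_{x_2}$, where $|\beta|\le\delta$ and $\delta$ is small. Then
\[\partial R=\tau+O(\delta),\qquad R\,\partial\tau=1-\tau^2+O(\delta).\]
In particular $\partial\chi\ge0$, and $0<\partial R\le2$ on the support of $\chi$. There
\[\partial\Psi=\Big(1+\frac{\sqrt s}2\Big)\Big(\frac{\partial R}R-\frac{\partial R}{2r^2}\Big)\ge\frac{\partial R}R-\frac2{r^2}.\]
Since $\Psi\le2+\ell/2$, we get for large $R$
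\[\ell^{3/2}\partial H\ge\chi\Big[\Big(1-\frac{3\Psi}{2\ell}\Big)\frac{\partial R}R-\frac2{r^2}\Big]\ge\chi\Big[\frac{\partial R}{5R}-\frac2{r^2}\Big].\]
Altogether,
\[R\big(\ell^{3/2}\partial F+20\chi r^{-2}\big)\ge(2\chi-1)\tau+(1-\tau^2)\Theta'(\tau)-C\delta-C/\ell .\]
The continuous function $(2\chi-1)\tau+(1-\tau^2)\Theta'$ is at least $-\tau$ on $[-1,0)$, at least $\frac14$ on $[0,\frac12]$, and at least $\frac12$ on $[\frac12,1]$. So it has a positive minimum. For small $\delta$ and large $R$ we conclude that
\[\partial F\ge-20\chi\,\ell^{-3/2}r^{-2}.\]
If $|e_z|^2\le\frac12$, then $g\ge\frac12$, and \eqref{LF} gives $LF\le\frac14\partial F$.
\end{proof}

Choose $\kappa\le\frac12$ so small that $|e_1/e_2|\le\eps\delta$ on $U_\kappa$, and define
\[b(e):=\frac1{4\eps}\Big(\mathbf e_1-\frac{e_1}{e_2}\mathbf e_2\Big)\quad\text{for }e\in U_\kappa,\qquad b(e):=0\quad\text{otherwise}.\]
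Then $b(e)\perp e$. By Proposition \ref{P1}, the function $K_0:=F\circ S$ satisfies \eqref{drift} for all $e$ outside the ellipsoid $O:=\{|Sx|<R_0\}$. Since $K_0>0$ and $K_0\to0$, there are $B$ and $h>0$ as in Section \ref{sec:cap}. For large $M$, the polynomial $\psi:=Mx_1+\frac12x^TX_\kappa x$ also satisfies \eqref{drift} in $B$ for all $e$.

Cap $K_0$ by $\psi$. The resulting function $K$ is continuous, is positive and tends to $0$. It is superposable by Theorem \ref{T2}. Finally, convolve $K$ with a nonnegative mollifier of small support. Sums of translates of the new function are uniform limits of sums \eqref{sum}, so it is superposable too. Its Hessian at the origin is still $\sigma X_\kappa$. This completes the proof of Theorem \ref{T1}.

\subsection{The conditions at infinity}\label{sec:further}

\emph{Theorem \ref{T1} (i) fails for general Lipschitz functions.} Let $n\ge2$ and $1<p\le\infty$, $p\ne2$. Cap $-|x|$ by $\frac12x^TX_{1/2}x$, and add $Mx_1$. The resulting Lipschitz function $K$ is not dominative, but $L_eK\le0$ for $e\notin U_{1/2}$. For large $M$, its cone $\Gamma$ lies close to the ray through $\mathbf e_1$ and misses $U_{1/2}$. So $K$ is superposable, by Theorem \ref{T2} with $b=0$. In particular, the additional hypothesis for $p=\infty$ cannot be dropped.

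\medskip
\emph{The exponent in Theorem \ref{T3} is sharp.} Let $n\ge3$, $2<p<\infty$ and $\gamma<\alpha<1$, $\alpha\ne0$. We have
\[\D_p[-|x|^\alpha/\alpha]=(p-1)(\gamma-\alpha)|x|^{\alpha-2}<0 .\]
By homogeneity, for small $\eps>0$ the two functions $-(|x|\pm\eps x_1)^\alpha/\alpha$ are dominative away from the origin, and so is their minimum
\[K_0:=-(|x|+\eps|x_1|)^\alpha/\alpha .\]
No test function touches $K_0$ from below on $\{x_1=0\}$. Hence all its jets satisfy $q\neq 0$ and $|q_1|\ge\eps|q|/2$.

Let $K$ be $K_0$ capped by $\psi:=Mx_3+\frac12x^TX_\kappa x$. Take $\kappa$ so small and $M$ so large that
\begin{itemize}
\item no positive combination of gradients of $\psi|_B$ has its direction in $U_\kappa$, and
\item $|q_1|<\eps|q|/2$ whenever $q\ne0$ lies in the span of a vector in $U_\kappa$ and a gradient of $\psi|_B$.
\end{itemize}
Consider a positive combination of two jets of $K$, with nonzero gradient of direction $e$. If one of the two comes from $\psi$, then $e\notin U_\kappa$. So $L_e$ is nonpositive on both matrices in every case. By Lemma \ref{L1}, all the sums $K+cK(\cdot-y)$ are $p$-superharmonic. Yet $K=O(|x|^\alpha)$ at infinity, and $K$ is not dominative.

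\section{The proof of Theorem \ref{T4}}

Let $k\ge2$ and $p<\infty$. The gradient of $w_{k,p}(Q^T(x-x_0))$ is an eigenvector for the largest eigenvalue of its Hessian, and this eigenvalue is not the smallest \cite[Section 2]{Bru20}. For $p\neq2$, a nonzero multiple $C_1$ of this function is therefore dominative off its axis exactly when $(p-2)C_1>0$. In particular, $\tilde w$ is dominative off the pole. This is also clear for $p=2$ and $p=\infty$.

\subsection{The equivalences}

By Lemma \ref{L1} and the invariance of $\D_p$ under isometries, (d) implies (a), (b) and (c). If (a) holds and $(q,X)\in J(u)$, then $(e,X)\in\cS$ for every $e$, which is (d). Lemma \ref{L2} shows that (b) implies (d), since $|\Hs w|/|\nabla w|\to0$ at infinity.

For (c) we use the reflection from \cite{Bru20}. Let $(q,X)$ be a jet at $x_0$ with $q\ne0$, and let $e\cdot q\ne0$. Put $P:=2ee^T-I$ and $T(x):=x_0+P(x-x_0)$. Then $\big(2(e\cdot q)e,\,X+PXP\big)$ is a jet of $u+u\circ T$, whence
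\[2L_eX=L_e(X+PXP)\le0 .\]
By continuity this holds for all $e$, and Lemma \ref{L3} gives (d).

\subsection{The $p$-harmonic case}

\noindent\underline{$p<\infty$:}
The listed functions are $p$-harmonic and dominative. Conversely, let $u$ be such a function, not constant. It is $C^1$, and real analytic where $\nabla u\ne0$ \cite{Lew77,Lew83}. Near such a point we argue as in \cite{Bru20}. The direction of $\nabla u$ maximizes $e\mapsto L_eu$, so it is an eigenvector of $\Hs u$. Hence, locally,
\[\tfrac12|\nabla u|^2=f(u),\qquad\Delta u=(2-p)f'(u).\]
By Segre's theorem (see \cite{Tho} and \cite[Section 3]{Bru20}), the level sets of a smooth function for which $|\nabla u|\ne0$ and $\Delta u$ are functions of $u$ are pieces of parallel hyperplanes, concentric spheres or coaxial cylinders. Solving the radial equation, we find that $u$ agrees in some ball with a function $h$ from the list.

Let $\Omega'$ be $\Omega$ without the axis of $h$, with $\Omega'=\Omega$ if $h$ is affine. It is connected, because $k\ge2$. The interior of $\{u=h\}$ is relatively closed in $\Omega'$: at a limit point $\nabla u=\nabla h\ne0$, so both functions are analytic nearby. Thus $u=h$ in $\Omega'$. Since $|\nabla h|\to\infty$ at the axis, $\Omega'=\Omega$.

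\medskip\noindent\underline{$p=\infty$:}
We use straight characteristics, as is done for the eikonal equation in \cite{CC}. Let $u$ be $\infty$-harmonic and locally concave. It is everywhere differentiable by \cite{ES}, and hence $C^1$. The quotient $\max_{|y-x|=r}(u(y)-u(x))/r$ is nondecreasing in $r$ \cite{CEG}. It tends to $|\nabla u(x)|$ as $r\to0$ and, by concavity, never exceeds this value. So $u$ agrees with its tangent plane along the segment $x+t\nabla u(x)$, for $t\ge0$ in a locally uniform interval, and $\nabla u$ is constant there.

By concavity, solutions of $\dot x=\nabla u(x)$ are unique forward in time. All of them are therefore straight lines traversed with constant velocity. By Peano's theorem one passes through each point. Locally, there is thus an $r>0$ with $\nabla u(x+t\nabla u(x))=\nabla u(x)$ for $|t|\le r$. With $a:=\nabla u(x)$ and $a':=\nabla u(x')$, concavity gives
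\[(a-a')\cdot(x-x'+ta-t'a')\le0,\qquad|t|,|t'|\le r .\]
The choice $t=t'=r$ yields $r|a-a'|\le|x-x'|$. The choices $t=-t'=\pm r$ then yield
\[r^2\big||a|^2-|a'|^2\big|\le|x-x'|^2 .\]
Hence $|\nabla u|$ is constant.

Conversely, let $u\in C^1$ be locally concave with $|\nabla u|\equiv c>0$. Along an integral curve of the gradient, $u$ grows at the rate $c$ per unit length, and $c$ is also its local Lipschitz constant. So the curve is a segment on which $u$ is affine. A test function $\phi$ from above then satisfies $\nabla\phi\cdot\Hs\phi\,\nabla\phi\ge0$ at the point of contact. As $u$ is also locally concave, it is $\infty$-harmonic. This finishes the proof of Theorem \ref{T4}.

\end{document}
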